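\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbf{R}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dth}{\,\frac{\dd\theta}{2\pi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hb}{\mathcal{H}_{\mathrm{B}}}
\newcommand{\Hs}{\mathcal{H}_{\mathrm{S}}}
\newcommand{\Htot}{\mathcal{H}_{\mathrm{tot}}}
\newcommand{\Ttot}{T_{\mathrm{tot}}}
\newcommand{\Zbs}{Z_{\mathrm{BS}}}
\newcommand{\Zsb}{Z_{\mathrm{SB}}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\hY}{\hat{\mathfrak{Y}}}
\newcommand{\hX}{\hat{\Xi}}
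\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Toep}{Toep}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Entropy production of fermionic walkers:\\ sharp conditions and large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the entropy produced by fermionic quantum walkers on a finite sample coupled to translation-invariant reservoirs. For an arbitrary coupling and a faithful quasifree initial state, we show that a Szeg\H{o}-type condition is necessary and sufficient for the mean entropy production to be finite, and that it alone implies the formula of Andr\'eys, Joye and Raqu\'epas for the asymptotic rate. For the two-time measurement statistics, we prove a law of large numbers and a central limit theorem, and we find the exact range of validity of the Levitov--Lesovik formula. Under a tail condition which cannot be omitted, we prove a full large deviation principle. The rate function may have affine branches which the Levitov--Lesovik formula does not detect.
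\end{abstract}

\section{Introduction}

\subsection{Motivation}

An open quantum system which is kept away from equilibrium by its reservoirs produces entropy. The mean amount produced is a relative entropy, and its fluctuations are described by the two-time measurement protocol of Kurchan and Tasaki; see \cite{JOPP12,BBJ24} and the recent review \cite{BBJ26}. For free fermions, the large-time statistics is expected to follow the formula of Levitov and Lesovik \cite{LL93}; see also \cite{Kl03,ABGK08,BD12}. For entropy production, this formula and the resulting large deviation principle have been established for the electronic black box \cite[\S6.6]{JOPP12} and for XY chains \cite{JLP13}. In discrete time, fluctuation results are available for repeated interaction systems \cite{HJPR18,BB20,BJP22}.

Continuing \cite{HJ17,Ra20}, Andr\'eys, Joye and Raqu\'epas \cite{AJR21} studied a discrete-time model in which fermionic walkers on a finite sample are exchanged with correlated quasifree reservoirs. Their Theorem~5.1 gives the asymptotic mean rate of entropy production under three hypotheses: the effective dynamics in the sample has spectral radius less than one, the correlations in the reservoirs have a summable first moment, and the symbol~$T$ of the initial state is bounded away from~$0$ and~$\one$. They leave the study of fluctuations open.

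The third hypothesis says that the one-particle modular Hamiltonian $k=\log(T^{-1}-\one)$ is bounded. It is satisfied in the lattice models of \cite{JOPP12,JLP13}. It is also assumed in the computation of R\'enyi divergences between translation-invariant quasifree states, from \cite{MHOF08} to the recent matrix-valued results of \cite{MM26}. Less is known when the measured one-particle observable is unbounded. The tails of the heat variation at a fixed time are then governed by the ultraviolet regularity of the coupling \cite{BPR19}, and such regularity yields linear lower bounds on rate functions \cite{BPP20}.

We remove all three hypotheses of \cite[Theorem~5.1]{AJR21} and determine the fluctuations. The initial state is assumed to be faithful, so that $k$ is defined. Everything then depends on the tail of one finite measure~$\nu$, the density of states of~$\pm k$ in the channels which take part in the interaction.
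\begin{enumerate}
\item The mean entropy production is finite if and only if $\nu$ has a first moment. In that case its rate is given by the formula of \cite{AJR21} and a law of large numbers holds. The variance is finite if and only if $\nu$ has a second moment, and a central limit theorem then holds (Theorem~\ref{thm:mean}).
\item When the mean is finite, the Levitov--Lesovik formula holds exactly on an interval determined by the exponential moments of~$\nu$. Outside this interval the generating function is infinite at all times (Theorem~\ref{thm:LL}).
\item If moreover the tail of $\nu$ is regular, a large deviation principle holds on the whole line, including the region which the G\"artner--Ellis theorem does not reach (Theorem~\ref{thm:LDP}). This covers every faithful state with exponentially decaying correlations. Without regularity the principle can fail (Section~\ref{sec:disc}).
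\end{enumerate}
For bounded~$k$, the fluctuation results are discrete-time counterparts of those of \cite{JOPP12,JLP13}. The main novelty lies in the unbounded case, where the rate function can have affine branches. Such branches are well known for classical Gaussian models \cite{BGR97,vZC03,JPS17}, but we know of no earlier proof that they occur for the entropy production of free fermions.

As in \cite{ABGK08}, we work in the representation of the initial state and count particles and holes. We write their generating functional as the determinant of a finite matrix with nonnegative real part. This positivity controls the small singular values without any bound on~$k$. The affine branches come from a single excitation which carries an entropy of order~$t$. This is the ``one big jump'' mechanism known from sums of heavy-tailed random variables, and we implement it with the Campbell measure of the point process of excitations.

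\subsection{Illustration}

Consider the two reservoirs $\mathrm{L}$ and $\mathrm{R}$ of \cite[\S1.2]{AJR21}, with any dynamics in the sample and any coupling constant outside $2\pi\zz$. Take the occupation functions
\[
 f_{\mathrm L}(\theta)=f(\theta):=\sin^2(\theta/2),\qquad f_{\mathrm R}(\theta)=\tfrac12 .
\]
The left reservoir has only nearest-neighbour correlations. It is nevertheless not covered by \cite[Theorem~5.1]{AJR21}, because $f$ takes the values $0$ and~$1$. If $\mathcal{T}(\theta)$ is the transmission probability through the sample, the Levitov--Lesovik expression is
\[
 e(\alpha)=\int_0^{2\pi}\log\Big(1+\tfrac12\mathcal{T}\big[f^{1-\alpha}(1-f)^\alpha+f^\alpha(1-f)^{1-\alpha}-1\big]\Big)\dth .
\]
This function is finite, differentiable and Lipschitz on all of~$\rr$. Its Legendre transform therefore suggests that the entropy $\Sigma_t$ produced in $t$ steps exceeds $ts$ with superexponentially small probability when $s$ is large.

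This prediction is wrong. We have $t^{-1}\log\E\,\ee^{-\alpha\Sigma_t}\to e(\alpha)$ for $-\frac12<\alpha<\frac32$, and the expectation is infinite for all other~$\alpha$. The variables $\Sigma_t/t$ satisfy a large deviation principle whose rate function is finite everywhere, with
\[
 I(s)=\tfrac12 s-e(-\tfrac12)\quad\text{for } s\geq -e'(-\tfrac12),
 \qquad
 I(s)=-\tfrac32 s-e(\tfrac32)\quad\text{for } s\leq -e'(\tfrac32).
\]

\subsection{Structure of the paper}

Section~\ref{sec:setup} describes the model and the random variable~$\Sigma_t$. Section~\ref{sec:count} contains the determinant formula and the estimates drawn from it. The main theorems are stated in Section~\ref{sec:EP}, and the tail assumption is discussed in Section~\ref{sec:disc}. The last three sections contain the proofs of the large-time results.

\section{The setup}\label{sec:setup}

\subsection{The spaces and one-particle dynamics}

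We use the model of \cite{AJR21}. Let $\Hb$ and $\Hs$ be finite-dimensional Hilbert spaces and let
\[
 Z=\begin{pmatrix}C&\Zbs\\ \Zsb&M\end{pmatrix}
\]
be \emph{any} unitary operator on $\Hb\oplus\Hs$. On $\Htot:=(\ell^2(\zz)\otimes\Hb)\oplus\Hs$, let $Z_n$ act as $Z$ on $(\delta_n\otimes\Hb)\oplus\Hs$ and as the identity on the orthogonal complement. One step of the dynamics is $\fU:=(S\otimes U\oplus\one)Z_0$, where $S\delta_l=\delta_{l-1}$ and $U$ is unitary on~$\Hb$.

Conjugation by $\sum_n\delta_n\delta_n^*\otimes U^n\oplus\one$ fixes $Z_0$ and replaces $U$ by~$\one$. It turns the symbol of the environment into the operator called $\Xi$ in \cite{AJR21}. We may therefore take $U=\one$. Then, for $t\geq1$,
\begin{equation}\label{eq:Omega}
 \Omega_t:=\fU^t(S\otimes\one\oplus\one)^{-t}=Z_{-1}Z_{-2}\cdots Z_{-t}.
\end{equation}
Put $Y_0:=C$, $Y_l:=\Zbs M^{l-1}\Zsb$ for $l\geq1$, and $Y_l:=0$ for $l<0$. By \eqref{eq:Omega}, the block of $\Omega_t$ from site $m$ to site $n$ is $Y_{n-m}$ for $-t\leq n,m\leq-1$, and its block from the sample to site $-t$ is~$\Zbs$.

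Let $\Pi$ be the orthogonal projector of $\Hb$ onto $\ker(C-\one)^\perp$, and set
\[
 P_t:=\sum_{n=-t}^{-1}\delta_n\delta_n^*\otimes\Pi\oplus\one .
\]

\begin{lemma}\label{lem:Y}
The series $\hY(\theta):=\sum_{l\geq0}\ee^{-\ii l\theta}Y_l$ converges absolutely and its sum is unitary. Moreover, $\hY(\theta)$ is the identity on $\ker\Pi$ and $\Omega_t$ is the identity on $\ker P_t$.
\end{lemma}

\begin{proof}
If $M\phi=\lambda\phi$ with $|\lambda|=1$, then $Z(0\oplus\phi)=\lambda(0\oplus\phi)$ because $Z$ is isometric. The span of these vectors reduces~$Z$, and removing it changes none of the~$Y_l$. For the first claim we may thus suppose that $M$ has spectral radius less than one. The series then converges. For $\psi\in\Hb$ and $\phi=(\ee^{\ii\theta}-M)^{-1}\Zsb\psi$, we have $Z(\psi\oplus\phi)=\hY(\theta)\psi\oplus\ee^{\ii\theta}\phi$, so $\hY(\theta)$ is isometric. Finally, $C\psi=\psi$ forces $\Zsb\psi=0$, which gives the last two claims.
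\end{proof}

\subsection{The initial state in Fock space}

The following assumption is in force throughout the paper.
\begin{description}
\item[Assumption (Fa)] The initial state $\rho(0)$ on $\operatorname{CAR}(\Htot)$ is gauge-invariant and quasifree, with symbol $\Ttot=\Xi\oplus\Delta$, where $[\Xi,S\otimes\one]=0$. Neither $0$ nor $1$ is an eigenvalue of~$\Ttot$.
\end{description}
In the Fourier representation $\hat\psi(\theta)=\sum_l\ee^{-\ii l\theta}\psi_l$, the operator $\Xi$ is multiplication by a measurable function with $0<\hX(\theta)<\one$ almost everywhere. We put $\hat k(\theta):=\log(\hX(\theta)^{-1}-\one)$ and define a finite symmetric measure $\nu$ on $\rr$ by
\[
 \nu(\varphi):=\int\varphi\,\dd\nu:=\int_0^{2\pi}\tr\big[\Pi\big(\varphi(\hat k(\theta))+\varphi(-\hat k(\theta))\big)\big]\dth .
\]
All functions on $\rr$ are taken to be Borel. Let
\[
 \beta:=\sup\{b\geq0:\nu(\ee^{b|x|})<\infty\}\in[0,\infty].
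\]
Two further assumptions will be used where indicated.
\begin{description}
\item[Assumption (Sz)] We have $\nu(|x|)<\infty$. Equivalently,
\[
 \int_0^{2\pi}\tr\big[\Pi\log\big(\hX(\theta)(\one-\hX(\theta))\big)\big]\,\dd\theta>-\infty .
\]
\item[Assumption (Tail)] Either $\beta=\infty$ or, for every $\delta>0$,
\[
 \liminf_{y\to\infty}y^{-1}\log\nu\big([y,(1+\delta)y]\big)\geq-\beta .
\]
\end{description}
If $\Xi$ is bounded away from $0$ and~$\one$, then $\nu$ has compact support and both assumptions hold with $\beta=\infty$.

\subsection{Relation to two-time measurements}

We shall apply the same construction at a fixed time and at a fixed frequency. A \emph{datum} $(\mathfrak h,T,\Omega,P)$ consists of a Hilbert space~$\mathfrak h$, a symbol $0\leq T\leq\one$ without eigenvalues $0$ and~$1$, a unitary~$\Omega$, and an orthogonal projector $P$ of finite rank $N$ such that $\Theta:=\Omega-\one$ equals $P\Theta P$. We write
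\[
 k:=\log(T^{-1}-\one),\qquad p(x):=\frac1{1+\ee^{-x}},\qquad \mu(\varphi):=\tr\big[P(\varphi(k)+\varphi(-k))P\big],
\]
so that $T=p(-k)$, $\one-T=p(k)$, and $\mu$ is a finite measure. By Lemma~\ref{lem:Y},
\[
 (\Htot,\Ttot,\Omega_t,P_t)\qquad\text{and}\qquad(\Hb,\hX(\theta),\hY(\theta),\Pi)
\]
are data. Objects attached to them carry the subscripts $t$ and $\theta$ respectively. We have
\begin{equation}\label{eq:mu}
 \mu_t=t\nu+\nu_{\mathrm S},\qquad \int_0^{2\pi}\mu_\theta\dth=\nu,\qquad N_t=O(t),
\end{equation}
where $\nu_{\mathrm S}$ is a fixed measure of finite support, coming from~$\Delta$.

We recall the Araki--Wyss representation; see \cite[\S17.2]{DG13}. Let $b^*,b$ be the creation and annihilation operators on the fermionic Fock space over $\mathfrak h\oplus\overline{\mathfrak h}$, let $\xi$ be the vacuum, and set
\begin{equation}\label{eq:AW}
 a^*(f):=b^*\big(\sqrt{\one-T}f\oplus0\big)+b\big(0\oplus\overline{\sqrt Tf}\big).
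\end{equation}
Then $\xi$ represents the quasifree state with symbol~$T$. It is cyclic and separating, and its modular operator is $\ee^{-L}$, where $L:=\dd\Gamma(\kappa)$ and $\kappa:=k\oplus(-\overline k)$.

Choose an orthonormal basis $(e_j)_{j=1}^N$ of $\ran P$ with $\Theta e_j=z_je_j$. The second quantization of $\Omega$ is the unitary element
\begin{equation}\label{eq:u}
 u:=\prod_{j=1}^N\big(\one+z_ja^*(e_j)a(e_j)\big)
\end{equation}
of the algebra, and $u\xi$ represents the quasifree state with symbol $\Omega T\Omega^*$. For the datum at time~$t$, this is the evolved state~$\rho(t)$.

The \emph{entropy production} $\Sigma$ is a random variable whose law is the spectral measure of $L$ for~$u\xi$. We have $\ee^{\ii sL}a^*(f)\ee^{-\ii sL}=a^*(\ee^{\ii sk}f)$, and the expectation of \eqref{eq:u} in $\xi$ is $\det(\one+T\Theta)$. Applying the latter formula to the unitary $\Omega^*\ee^{\ii sk}\Omega\ee^{-\ii sk}$ gives
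\begin{equation}\label{eq:Klich}
 \E\,\ee^{\ii s\Sigma}=\det\big(\one-T+T\,\Omega^*\ee^{\ii sk}\Omega\,\ee^{-\ii sk}\big).
\end{equation}
This is the usual determinant for the difference between two measurements of $\dd\Gamma(k)$, one before and one after the evolution \cite{Kl03,JOPP12}.

The relative Tomita operator $Xu\xi\mapsto X^*\xi$ is $u$ times the Tomita operator of~$\xi$. The relative modular operator is therefore $\ee^{-L}$, and $\E\Sigma_t$ is Araki's relative entropy of $\rho(t)$ with respect to~$\rho(0)$. We set
\[
 \sigma(t):=t^{-1}\E\Sigma_t\in[0,\infty].
\]
For bounded~$k$, differentiating \eqref{eq:Klich} gives $\E\Sigma=\tr[k(\Omega T\Omega^*-T)]$. By \cite[Lemma~8.1]{AJR21}, our $\sigma(t)$ then coincides with the one defined in that paper.

If $\mathfrak h$ is finite-dimensional and $\rho=\Gamma(\ee^{-k})/\det(\one+\ee^{-k})$, then
\begin{align}
 \E\,\ee^{-\alpha\Sigma}&=\tr[\rho^{1-\alpha}u^*\rho^\alpha u]=\det\big(\one-T+T\ee^{\alpha k}\Omega^*\ee^{-\alpha k}\Omega\big),\label{eq:fin1}\\
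 \E\Sigma&=S[\Omega T\Omega^*|T]+S[\one-\Omega T\Omega^*|\one-T],\label{eq:fin2}
\end{align}
where $S[X|X']:=\tr[X(\log X-\log X')]$. In this case also $\E\,\ee^{-\Sigma}=1$ and $|\Sigma|\leq\tr|k|$.

\section{Counting excitations}\label{sec:count}

\subsection{The generating functional}

Fix a datum. By \eqref{eq:u}, the vector $u\xi$ has $n$-particle components only for $n\leq2N$. On the $n$-fold tensor power of $\mathfrak h\oplus\overline{\mathfrak h}$, the $n$ copies of $\kappa$ commute. Their joint spectral measures for the components of $u\xi$ define a random configuration $(x_1,\dots,x_n)$ of at most $2N$ real points. We put
\[
 \Sigma[\varphi]:=\sum_i\varphi(x_i),\qquad G(w):=\E\prod_iw(x_i),
\]
and we realize $\Sigma$ as $\sum_ix_i$.

If $\mu(p|w|)<\infty$, spectral integrals define the following operators on $\ran P$:
\[
 A_w:=P\,(pw)(-k)\,P,\qquad B_w:=P\,(pw)(k)\,P .
\]
They satisfy $\tr(A_w+B_w)=\mu(pw)$. With $T_P:=PTP$ and $R:=\one+\Theta T_P$ on $\ran P$, let
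\[
 \cM_w:=\begin{pmatrix}B_w&R^*\\-R&\Theta A_w\Theta^*\end{pmatrix}.
\]

\begin{proposition}\label{prop:det}
If $w$ is bounded and complex, or if $w\geq0$ and $\mu(pw)<\infty$, then
\begin{equation}\label{eq:det}
 G(w)=\det\begin{pmatrix}\one+\Theta^*T_P&-\Theta^*B_w\\ \Theta A_w&\one+\Theta T_P\end{pmatrix}=\det\cM_w .
\end{equation}
\end{proposition}

\begin{proof}
By uniform approximation and monotone convergence, it suffices to consider the case where $w$ and $1/w$ are bounded. Then $\Gamma(w(\kappa))$ is invertible on finite-particle vectors, and both it and its adjoint fix~$\xi$. Conjugation by it, which we denote by a prime, preserves the linear span of the operators $b$ and~$b^*$. Write $a_j=a(e_j)$ and $\langle X\rangle=\langle\xi,X\xi\rangle$. Then
\[
 G(w)=\langle u^*u'\rangle=\sum_{E_1,E_2\subseteq\{1,\dots,N\}}\ \prod_{i\in E_1}\overline{z_i}\prod_{j\in E_2}z_j\ \Big\langle\prod_{i\in E_1}a_i^*a_i\prod_{j\in E_2}(a_j^*)'a_j'\Big\rangle .
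\]
We use Wick's theorem in the following form. If $c_r,d_r$ are linear in $b,b^*$ and $\langle c_rc_s\rangle=\langle d_rd_s\rangle=0$, then $\langle c_1d_1\cdots c_md_m\rangle$ is the determinant of the matrix with entries $\langle c_rd_s\rangle$ for $r\leq s$ and $-\langle d_sc_r\rangle$ for $r>s$.

By \eqref{eq:AW}, the contractions of two creation or two annihilation operators vanish. Furthermore $\langle a_i^*a_j\rangle=(T_P)_{ji}$, and $-\langle a_ja_i^*\rangle=(T_P)_{ji}$ for $i\neq j$. The same holds when both factors are primed. The mixed contractions are
\[
 \langle a_i^*a_j'\rangle=(A_w)_{ji},\qquad \langle a_i(a_j^*)'\rangle=(B_w)_{ij}.
\]
After a transposition, the last expectation in the sum is therefore the principal minor indexed by $E_1\sqcup E_2$ of
\[
 \mathcal K:=\begin{pmatrix}T_P&-B_w\\A_w&T_P\end{pmatrix}.
\]
The sum equals $\det(\one+(\Theta^*\oplus\Theta)\mathcal K)$, which is the first formula. Moving the factor $\Theta^*\oplus\one$ to the right of~$\mathcal K$, we get
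\[
 G(w)=\det\begin{pmatrix}R^*&-B_w\\ \Theta A_w\Theta^*&R\end{pmatrix}.
\]
Right multiplication by $\big(\begin{smallmatrix}0&\one\\-\one&0\end{smallmatrix}\big)$, whose determinant is~$1$, turns this matrix into~$\cM_w$.
\end{proof}

\begin{lemma}\label{lem:cum}
There are universal constants $c_0,C_0>0$ such that the following holds for every datum and every real function~$\varphi$.
\begin{enumerate}
\item[(a)] If $\varphi$ is bounded, then $z\mapsto\log G(\ee^{z\varphi})$ extends analytically to the disc $|z|\|\varphi\|_\infty<c_0$, where its modulus is at most~$2N$.
\item[(b)] We have $\E\Sigma[|\varphi|]\leq C_0\mu(|\varphi|)$. If $\mu(\varphi^2)<\infty$, then $\Var\Sigma[\varphi]\leq C_0\mu(\varphi^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w=1$ we have $A_1=T_P$ and $B_1=\one-T_P$. Suppose that $\cM_1(v_1,v_2)=(f,g)$ and put $m=v_1-\Theta^*v_2$. The two equations can be written as
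\[
 v_1=-g-\Theta T_Pm,\qquad v_2=f+g+\Omega T_Pm .
\]
Insert them in the definition of $m$ and use $\Theta+\Theta^*+\Theta^*\Theta=0$. This gives $m=-\Omega^*g-\Theta^*f$. Since $\|\Theta\|\leq2$, it follows that $\|\cM_1^{-1}\|\leq9$.

Let $D_\varphi:=B_\varphi\oplus\Theta A_\varphi\Theta^*$. Since $\det\cM_1=G(1)=1$, we have
\[
 G(w)=\det(\one+\cM_1^{-1}D_{w-1}),\qquad\|D_{w-1}\|\leq4\|w-1\|_\infty .
\]
Choose $c_0$ with $36(\ee^{c_0}-1)\leq\frac12$. The series for $\tr\log$ then proves~(a). For bounded~$\varphi$, differentiation at $z=0$ gives
\[
 \E\Sigma[\varphi]=\tr[\cM_1^{-1}D_\varphi],\qquad
 \Var\Sigma[\varphi]=\tr[\cM_1^{-1}D_{\varphi^2}]-\tr[(\cM_1^{-1}D_\varphi)^2].
\]
The trace and Hilbert--Schmidt norms satisfy $\|D_\varphi\|_1\leq4\mu(|\varphi|)$ and $\|D_\varphi\|_2^2\leq16\mu(\varphi^2)$. This proves (b) for bounded~$\varphi$. The general case follows by monotone and dominated convergence, since $\Sigma[|\varphi|]^2\leq2N\Sigma[\varphi^2]$.
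\end{proof}

\subsection{Unbounded weights}

In this subsection $w:\rr\to(0,\infty)$ satisfies $\mu(pw)<\infty$. Then $A_w$ and $B_w$ are positive definite. Let $K(w)$ be the least number $K\geq1$ such that their spectra lie in $[K^{-1},K]$. For $0<\epsilon\leq1$, we use the convex function
\[
 h_\epsilon(y):=\log^+(\epsilon/y)+\epsilon y,\qquad y>0 .
\]
Singular values are denoted by~$s_j$. The next lemma takes the place of a bound on~$k$.

\begin{lemma}\label{lem:sing}
We have $\|\cM_w^{-1}\|\leq16K(w)$ and
\begin{equation}\label{eq:sing}
 \sum_j\log^+\frac{\epsilon}{16s_j(\cM_w)}\leq\mu(h_\epsilon(pw)),\qquad
 \log K(w)\leq\log\frac1\epsilon+\mu(h_\epsilon(pw)).
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript~$w$. For $0<\lambda\leq1$, let $n(\lambda)$ be the number of eigenvalues of $A\oplus B$ outside $[\lambda,\lambda^{-1}]$. Consider the vectors $v=(v_1,v_2)$ such that $v_1$ lies in the spectral subspace of $B$ for this interval and $\Theta^*v_2$ lies in that of~$A$. They form a subspace of codimension at most~$n(\lambda)$.

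Suppose that a unit vector in this subspace satisfies $\|\cM v\|\leq\lambda/16$. Then
\[
 \langle v_1,Bv_1\rangle+\langle\Theta^*v_2,A\Theta^*v_2\rangle=\operatorname{Re}\langle v,\cM v\rangle\leq\lambda/16,
\]
so each of $\|v_1\|$, $\|Bv_1\|$ and $\|\Theta^*v_2\|$ is at most~$\frac14$. The first row of $\cM$ gives
\[
 v_2=(\cM v)_1-Bv_1-T_P\Theta^*v_2 .
\]
Hence $1\leq\|v_1\|+\|v_2\|\leq\frac1{16}+\frac34$, which is false. By the min-max principle,
\begin{equation}\label{eq:count}
 \#\{j:16s_j(\cM)\leq\lambda\}\leq n(\lambda).
\end{equation}
The choice $\lambda=1/K(w)$ gives the bound on~$\cM^{-1}$.

Let $y_i$ be the eigenvalues of $A\oplus B$. Integrating \eqref{eq:count} against $\dd\lambda/\lambda$ over $(0,\epsilon)$ gives
\[
 \sum_j\log^+\frac{\epsilon}{16s_j(\cM)}\leq\sum_i\big(\log^+(\epsilon/y_i)+\log^+(\epsilon y_i)\big)\leq\sum_ih_\epsilon(y_i).
\]
Each $y_i$ is the mean of $pw$ for the spectral measure of $k$ or $-k$ in the corresponding unit eigenvector. Jensen's inequality, summed over the eigenvectors as in Berezin's inequality, gives $\sum_ih_\epsilon(y_i)\leq\mu(h_\epsilon(pw))$. This proves the first bound in \eqref{eq:sing}. The second follows because $|\log y|\leq\log(1/\epsilon)+h_\epsilon(y)$.
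\end{proof}

We next estimate the cost of prescribing one of the points. For bounded $\varphi\geq0$, let
\[
 H(w,\varphi):=\E\sum_i\varphi(x_i)\prod_{j\neq i}w(x_j).
\]

\begin{lemma}\label{lem:insert}
There is $c>0$, depending only on~$C$, such that for all $t\geq1$ and all $w$ and $\varphi$ as above,
\[
 \frac{c}{K_t(w)}\,\nu(p\varphi)\leq\frac{H_t(w,\varphi)}{G_t(w)}\leq64K_t(w)\,\mu_t(p\varphi).
\]
\end{lemma}

\begin{proof}
We drop the subscript $t$ and write $K=K(w)$. For $\eta\geq0$, the quantity $G(w+\eta\varphi)$ is a polynomial in $\eta$ whose linear coefficient is $H(w,\varphi)$. Thus $H(w,\varphi)$ is the derivative of the determinant \eqref{eq:det}, as a function of $(A_w,B_w)$, in the direction $(A_\varphi,B_\varphi)$.

By the Schur complement formula,
\[
 \det\cM_w=\det B_w\det Q,\qquad Q:=\Theta A_w\Theta^*+RB_w^{-1}R^* .
\]
We have $0\leq Q\leq13K$. Also $\|Q^{-1}\|\leq16K$, since $Q^{-1}$ is a block of~$\cM_w^{-1}$. The derivative in the direction $A_\varphi$ is $G(w)\tr[Q^{-1}\Theta A_\varphi\Theta^*]$.

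Conjugation by $\big(\begin{smallmatrix}0&\one\\-\one&0\end{smallmatrix}\big)$ shows that the first determinant in \eqref{eq:det} is invariant under $(\Theta,A_w,B_w)\mapsto(\Theta^*,B_w,A_w)$. The proof of \eqref{eq:count} applies equally after this exchange. So the derivative in the direction $B_\varphi$ is $G(w)\tr[\tilde Q^{-1}\Theta^*B_\varphi\Theta]$, where $\tilde Q$ obeys the same bounds as~$Q$. Since $\Theta$ is normal, we obtain
\[
 \frac{\chi}{13K}\leq\frac{H(w,\varphi)}{G(w)}\leq16K\chi,\qquad\chi:=\tr[\Theta(A_\varphi+B_\varphi)\Theta^*].
\]

Clearly $\chi\leq4\mu(p\varphi)$. The operator $A_\varphi+B_\varphi$ is nonnegative and has no blocks between the environment and the sample. Its diagonal block $X$ at the site $-t$ acts on $\ran\Pi$ and has trace $\nu(p\varphi)$. The row of $\Theta$ at that site has the entry $C-\one$ on the diagonal, the entry $\Zbs$ in the column of the sample, and no others. Keeping only this row gives
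\[
 \chi\geq\tr[(C-\one)X(C-\one)^*].
\]
The lower bound follows because $C-\one$ is injective on $\ran\Pi$.
\end{proof}

These estimates lead to the following limit theorem, which is proved in Section~\ref{sec:szego}.

\begin{proposition}\label{prop:limit}
Let $w:\rr\to(0,\infty)$ satisfy $\nu(pw+|\log(pw)|)<\infty$. Then $\theta\mapsto\log G_\theta(w)$ is integrable and
\[
 \lim_{t\to\infty}\frac1t\log G_t(w)=\int_0^{2\pi}\log G_\theta(w)\dth,\qquad\lim_{t\to\infty}\frac1t\log K_t(w)=0 .
\]
\end{proposition}

\section{Entropy production}\label{sec:EP}

Recall that $Z$ is arbitrary and that (Fa) is the only standing assumption. Our first theorem contains \cite[Theorem~5.1]{AJR21}. We often omit the argument $\theta$ in integrands.

\begin{theorem}\label{thm:mean}
\begin{enumerate}
\item[(i)] For all $t\geq1$ and $q\geq1$, we have $\E|\Sigma_t|^q<\infty$ if and only if $\nu(|x|^q)<\infty$. If \textnormal{(Sz)} fails, then $\sigma(t)=\infty$ for all $t\geq1$.
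\item[(ii)] If \textnormal{(Sz)} holds, then $\sigma(t)$ converges to the finite number
\[
 \sigma^+:=\int_0^{2\pi}\Big(S\big[\hY\hX\hY^*\big|\hX\big]+S\big[\one-\hY\hX\hY^*\big|\one-\hX\big]\Big)\dth ,
\]
and $\E|t^{-1}\Sigma_t-\sigma^+|\to0$. We have $\sigma^+\geq0$, with equality if and only if $\hY(\theta)$ and $\hX(\theta)$ commute for almost all~$\theta$.
\item[(iii)] If $\nu(x^2)<\infty$, then
\[
 \lim_{t\to\infty}t^{-1}\Var\Sigma_t=v:=\int_0^{2\pi}\Var\Sigma_\theta\dth<\infty,
\]
and $t^{-1/2}(\Sigma_t-t\sigma(t))$ converges in law to a centred Gaussian of variance~$v$. Moreover, $v=0$ if and only if $\sigma^+=0$.
\end{enumerate}
\end{theorem}

The second theorem gives the range of validity of the Levitov--Lesovik formula. Let $d(\alpha)$ be the distance from $\alpha\in\rr$ to $[0,1]$, and let $J:=(-\beta,1+\beta)$.

\begin{theorem}\label{thm:LL}
Suppose that \textnormal{(Sz)} holds and let $\alpha\in\rr$. If $\nu(\ee^{d(\alpha)|x|})=\infty$, then $\E\,\ee^{-\alpha\Sigma_t}=\infty$ for all $t\geq1$. Otherwise,
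\begin{equation}\label{eq:e}
 \lim_{t\to\infty}\frac1t\log\E\,\ee^{-\alpha\Sigma_t}=e(\alpha):=\int_0^{2\pi}\log\det\big(\one-\hX+\hX\,\ee^{\alpha\hat k}\hY^*\ee^{-\alpha\hat k}\hY\big)\dth ,
\end{equation}
and the integral converges absolutely. In particular \eqref{eq:e} holds on~$J$, where $e$ is convex and continuously differentiable.
\end{theorem}

For $\alpha\in J$ put $s_\alpha:=-e'(\alpha)$. Let $s_-$ and $s_+$ be the infimum and supremum of these numbers, and define
\[
 I(s):=\sup_{\alpha\in J}\big(-\alpha s-e(\alpha)\big).
\]

\begin{theorem}\label{thm:LDP}
Suppose that \textnormal{(Sz)} holds. For every closed $F\subseteq\rr$ and every open $O\subseteq\rr$,
\begin{align}
 \limsup_{t\to\infty}t^{-1}\log\Prob(\Sigma_t/t\in F)&\leq-\inf_FI,\label{eq:upper}\\
 \limsup_{t\to\infty}t^{-1}\log\Prob(\Sigma_t/t\in O)&\geq-\inf_OI.\label{eq:lower}
\end{align}
If \textnormal{(Tail)} also holds, then \eqref{eq:lower} is true with $\liminf$, so that $\Sigma_t/t$ satisfies the large deviation principle with rate function~$I$. If $\beta<\infty$, then
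\begin{equation}\label{eq:affine}
 I(s)=\begin{cases}I(s_+)+\beta(s-s_+)&\text{for } s\geq s_+,\\ I(s_-)+(1+\beta)(s_--s)&\text{for } s\leq s_-.\end{cases}
\end{equation}
\end{theorem}

Theorems~\ref{thm:mean} and~\ref{thm:LL} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:LDP} in Section~\ref{sec:ldp}.

\begin{remark}
Suppose that \textnormal{(Sz)} holds and that $1$ is not an eigenvalue of~$C$, so that $\Pi=\one$. Since $|\Sigma_\theta|\leq\tr|\hat k(\theta)|$, the integral in \eqref{eq:e} defines a Lipschitz function on all of~$\rr$. Hence $s_\pm$ are finite, and both branches in \eqref{eq:affine} are present whenever $\beta<\infty$. The Legendre transform of that integral over all of $\rr$ is infinite for large~$|s|$, so in this case it is never the rate function.
\end{remark}

\begin{remark}
Suppose that for almost every $\theta$ some complex conjugation of $\Hb$ commutes with $\hX(\theta)$ and maps $\hY(\theta)$ to $\hY(\theta)^*$. Then \eqref{eq:fin1} gives $e(\alpha)=e(1-\alpha)$. As $J$ is symmetric about~$\frac12$, the fluctuation relation $I(-s)=I(s)+s$ holds for all~$s$, including on the affine branches.
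\end{remark}

We make no claim about states which are not faithful, such as Fermi seas at zero temperature, or about the limit in \eqref{eq:e} when (Sz) fails.

\section{Discussion of the tail assumption}\label{sec:disc}

All our hypotheses follow from (Fa) when the correlations in the reservoirs decay exponentially.

\begin{proposition}
If $\hX$ is periodic and real analytic, then $\beta>0$ and \textnormal{(Sz)} and \textnormal{(Tail)} hold.
\end{proposition}

\begin{proof}
By Rellich's theorem \cite[\S II.6]{Ka95}, $\hX(\theta)$ has real analytic eigenvalues $f_j(\theta)$ and orthonormal eigenvectors $\psi_j(\theta)$. By (Fa), each $f_j(1-f_j)$ has finitely many zeros in $[0,2\pi]$. Consider a zero of order $m$ at which $\|\Pi\psi_j\|^2$ vanishes to a finite order $l\geq0$. For large~$y$, its contribution to $\nu([y,\infty))$ lies between two positive multiples of $\ee^{-(l+1)y/m}$, and there are no other contributions. If there is no such zero, $\nu$ has compact support. Otherwise $\nu([y,\infty))$ is comparable to $\ee^{-\beta y}$ with $\beta=\min(l+1)/m$. The claims follow in both cases.
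\end{proof}

On the other hand, the $\limsup$ in \eqref{eq:lower} cannot in general be replaced by a $\liminf$.

\begin{proposition}
Let $\Hb=\cc$, $C\neq1$ and $0<b<\infty$. There is a symbol satisfying \textnormal{(Fa)} and \textnormal{(Sz)}, with $\beta=b$, for which $\Sigma_t/t$ satisfies no large deviation principle at speed~$t$.
\end{proposition}

\begin{proof}
Let $y_1<y_2<\cdots$ be positive integers with $\sum_{m\geq y_1}\ee^{-bm}<1$. Let $\hat k$ equal $y_n$ on consecutive intervals of lengths $2\pi\ee^{-by_n}$, and let it vanish elsewhere. Then (Sz) holds and $\beta=b$. Since scalars commute, $e=0$ and $I(1)=b$.

We choose the $y_n$ inductively. Given $y_1,\dots,y_n$, consider the bounded function $\hat k_n$ which has only these $n$ levels. Its rate function is infinite away from~$0$. By \eqref{eq:upper}, there is $t_n\geq n$ such that, for this model,
\begin{equation}\label{eq:gap}
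 \Prob(\Sigma_{t_n}\geq t_n/2)<\ee^{-nt_n}.
\end{equation}
By Proposition~\ref{prop:det} with $w(x)=\ee^{\ii sx}$, the characteristic function of $\Sigma_{t_n}$ is a polynomial in finitely many Fourier coefficients of bounded functions of~$\hat k$. By L\'evy's continuity theorem and the portmanteau theorem, there is thus $\eta_n>0$ such that \eqref{eq:gap} survives any modification of $\hat k_n$ on a set of measure at most~$2\pi\eta_n$. Choose $y_{n+1}>y_n$ with $\sum_{m\geq y_{n+1}}\ee^{-bm}\leq\eta_n$.

For the resulting~$\hat k$, inequality \eqref{eq:gap} holds for every~$n$. A rate function would therefore have to be infinite on $(\frac12,\infty)$. The large deviation upper bound for $[\frac34,\frac54]$ would then contradict \eqref{eq:lower} for $(\frac34,\frac54)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:limit}}\label{sec:szego}

For an integrable matrix-valued function~$\hat X$, let $\Toep_t(\hat X)$ be the block matrix with entries
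\[
 \int_0^{2\pi}\ee^{\ii(n-m)\theta}\hat X(\theta)\dth,\qquad-t\leq n,m\leq-1 .
\]
We write $X_t\sim\hat X$ if $\|X_t-\Toep_t(\hat X)\oplus0\|_1=o(t)$, where the second summand has a fixed finite dimension. This relation is compatible with sums, adjoints and the formation of block matrices. The next lemma is a version of the Avram--Parter theorem for integrable matrix symbols, due to Tilli \cite{Ti98}. We include the short proof.

\begin{lemma}\label{lem:toep}
Suppose that $X_t\sim\hat X$.
\begin{enumerate}
\item[(a)] If $V_t\sim\hat V$, with $\hat V$ bounded and $\sup_t\|V_t\|<\infty$, then $X_tV_t\sim\hat X\hat V$ and $V_tX_t\sim\hat V\hat X$.
\item[(b)] For every Lipschitz function $f$ on $[0,\infty)$,
\[
 \lim_{t\to\infty}\frac1t\sum_jf(s_j(X_t))=\int_0^{2\pi}\sum_jf(s_j(\hat X(\theta)))\dth .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Toep_t(\hat X)=\int g_\theta g_\theta^*\otimes\hat X(\theta)\dth$, where $g_\theta=(\ee^{\ii n\theta})_{n=-t}^{-1}$. Hence
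\begin{equation}\label{eq:L1}
 \|\Toep_t(\hat X)\|_1\leq t\int_0^{2\pi}\|\hat X\|_1\dth,\qquad\tr\Toep_t(\hat X)=t\int_0^{2\pi}\tr\hat X\dth .
\end{equation}
Also $\|\Toep_t(\hat X)\|\leq\|\hat X\|_\infty$.

In (a), we may first replace $X_t$ by $\Toep_t(\hat X)\oplus0$. By \eqref{eq:L1} and density, we may then suppose that $\hat X$ is a trigonometric polynomial. After that we may replace $V_t$ by $\Toep_t(\hat V)\oplus0$. Now $\Toep_t(\hat X)\Toep_t(\hat V)-\Toep_t(\hat X\hat V)$ has bounded norm and a bounded number of nonzero rows, so its trace norm is~$O(1)$. The other order follows by taking adjoints.

In (b), we use Mirsky's inequality $\sum_j|s_j(X)-s_j(X')|\leq\|X-X'\|_1$ for ordered singular values \cite{Mi60}. Together with \eqref{eq:L1}, it reduces the claim to $X_t=\Toep_t(\hat X)\oplus0$ with $\hat X$ a trigonometric polynomial. The singular values are then bounded, so by the Weierstrass theorem it suffices to treat $f(s)=s^{2n}$. This case follows from (a) and the trace formula in \eqref{eq:L1}.
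\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Since $\nu(pw)<\infty$, the functions $\theta\mapsto A_{w,\theta}$ and $\theta\mapsto B_{w,\theta}$ are integrable. For each of $A_w$, $B_w$, $T_P$ and~$\Theta$, the environment block at time $t$ is exactly $\Toep_t$ of the corresponding function of~$\theta$. For $\Theta$ this follows from the description of the blocks of \eqref{eq:Omega}. The remaining blocks have bounded rank and norm. Lemma~\ref{lem:toep}(a) therefore gives $\cM_{w,t}\sim(\theta\mapsto\cM_{w,\theta})$.

Let $f_\epsilon(s):=\log\max(s,\epsilon/16)$, which is Lipschitz. For any datum, $G(w)$ is positive and hence equal to the product of the singular values of~$\cM_w$. By \eqref{eq:sing},
\[
 0\leq\sum_jf_\epsilon(s_j(\cM_w))-\log G(w)\leq\mu(h_\epsilon(pw)).
\]
Apply this at frequency $\theta$ and use \eqref{eq:mu}. Since $\nu(h_\epsilon(pw))<\infty$, the function $\log G_\theta(w)$ is integrable. Applying it also at time $t$ and using Lemma~\ref{lem:toep}(b), we get
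\[
 \limsup_{t\to\infty}\Big|\frac1t\log G_t(w)-\int_0^{2\pi}\log G_\theta(w)\dth\Big|\leq\nu(h_\epsilon(pw)).
\]
By \eqref{eq:sing}, the same number bounds $\limsup_tt^{-1}\log K_t(w)$. It tends to $0$ as $\epsilon\to0$, by dominated convergence.
\end{proof}

\section{Proofs of Theorems~\ref{thm:mean} and~\ref{thm:LL}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
(i) Fix~$t$. Lemma~\ref{lem:insert} with $w=1$ and monotone convergence give constants $c_t,C_t>0$ such that
\[
 c_t\nu(p\varphi)\leq\E\Sigma_t[\varphi]\leq C_t\mu_t(p\varphi)\qquad\text{for all }\varphi\geq0 .
\]
Write $\Sigma_t=\Sigma_t[x^+]-\Sigma_t[x^-]$, where $x^\pm=\max(\pm x,0)$. There are at most $2N_t$ points, so $\Sigma_t[x^\pm]^q$ is comparable to $\Sigma_t[(x^\pm)^q]$. The function $p(x)(x^-)^q$ is bounded, and thus $\Sigma_t[x^-]$ has moments of all orders. Since $\frac12\leq p\leq1$ on $[0,\infty)$ and $\nu$ is symmetric, $\Sigma_t[x^+]$ has a $q$-th moment if and only if $\nu$ has one. This proves~(i).

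(ii) Let $\varphi_\ell(x):=x1_{|x|\leq\ell}$ and $\psi_\ell(x):=x-\varphi_\ell(x)$. Take $\ell$ so large that $\psi_\ell$ vanishes on the support of~$\nu_{\mathrm S}$. Since $|\log p(x)|\leq|x|+\log2$, Assumption (Sz) allows us to apply Proposition~\ref{prop:limit} to $w=\ee^{z\varphi_\ell}$ for real~$z$. By Lemma~\ref{lem:cum}(a), the functions $t^{-1}\log G_t(\ee^{z\varphi_\ell})$ and $\log G_\theta(\ee^{z\varphi_\ell})$ are analytic and uniformly bounded on a common disc. Vitali's theorem then shows that the cumulants $\mathsf c_n$ satisfy
\begin{equation}\label{eq:cum}
 \lim_{t\to\infty}t^{-1}\mathsf c_n(\Sigma_t[\varphi_\ell])=\int_0^{2\pi}\mathsf c_n(\Sigma_\theta[\varphi_\ell])\dth,\qquad n\geq1 .
\end{equation}
By the cases $n=1,2$, the variable $t^{-1}\Sigma_t[\varphi_\ell]$ converges in mean square to $\int\E\Sigma_\theta[\varphi_\ell]\dth$.

By Lemma~\ref{lem:cum}(b) and \eqref{eq:mu}, both $t^{-1}\E|\Sigma_t[\psi_\ell]|$ and $\int\E|\Sigma_\theta[\psi_\ell]|\dth$ are at most $C_0\nu(|\psi_\ell|)$, which tends to $0$ as $\ell\to\infty$. Hence $t^{-1}\Sigma_t$ converges in mean to the finite number $\int\E\Sigma_\theta\dth$. By \eqref{eq:fin2} this number is~$\sigma^+$. The integrand is the relative entropy of two states, so it is nonnegative and vanishes exactly when their symbols $\hY\hX\hY^*$ and $\hX$ agree.

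(iii) By \eqref{eq:cum}, the variance of $t^{-1/2}\Sigma_t[\varphi_\ell]$ tends to $v_\ell:=\int\Var\Sigma_\theta[\varphi_\ell]\dth$, and its higher cumulants tend to~$0$. After centring, it therefore converges in law to a Gaussian of variance~$v_\ell$. By Lemma~\ref{lem:cum}(b), both $t^{-1}\Var\Sigma_t[\psi_\ell]$ and $\int\Var\Sigma_\theta[\psi_\ell]\dth$ are at most $C_0\nu(\psi_\ell^2)$. This bound is uniform in $t$ and tends to $0$ as $\ell\to\infty$. So $v_\ell\to v<\infty$, and both convergence statements follow.

Finally, $\E\,\ee^{-\Sigma_\theta}=1$. Hence $\Sigma_\theta$ has zero variance if and only if it vanishes almost surely. By strict convexity of the exponential, this is equivalent to $\E\Sigma_\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LL}]
Let $w_\alpha(x):=\ee^{-\alpha x}$, so that $\E\,\ee^{-\alpha\Sigma}=G(w_\alpha)$. For $x\geq0$,
\[
 (pw_\alpha)(x)+(pw_\alpha)(-x)=p(x)\big(\ee^{-\alpha x}+\ee^{(\alpha-1)x}\big).
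\]
Thus $\nu(pw_\alpha)$ is finite if and only if $\nu(\ee^{d(\alpha)|x|})$ is. By (Sz), $\log(pw_\alpha)$ is $\nu$-integrable. In the finite case, \eqref{eq:e} therefore follows from Proposition~\ref{prop:limit} and \eqref{eq:fin1}.

In the infinite case, put $w:=\min(w_\alpha,1)$ and $\varphi_n:=\min(w_\alpha,n)-w$. Lemma~\ref{lem:insert} gives
\[
 G_t(w_\alpha)\geq G_t(w+\varphi_n)\geq H_t(w,\varphi_n)\geq\frac{c\,G_t(w)}{K_t(w)}\,\nu(p\varphi_n),
\]
and the right-hand side tends to infinity with~$n$.

The functions $\alpha\mapsto\log G_\theta(w_\alpha)$ are smooth and convex, and they are integrable in $\theta$ for each $\alpha\in J$. Their difference quotients are monotone, so dominated convergence shows that $e$ is differentiable on~$J$. Being convex, it is continuously differentiable.
\end{proof}

\section{Proof of Theorem~\ref{thm:LDP}}\label{sec:ldp}

We need the usual change-of-measure argument for measures which are not normalized.

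\begin{lemma}\label{lem:tilt}
Let $\lambda_t$ be positive measures on~$\rr$, indexed by an infinite set of times, such that $t^{-1}\log\int\ee^{-t\alpha y}\lambda_t(\dd y)\to e(\alpha)$ for all $\alpha\in J$. Then, for all $\alpha\in J$ and $\delta>0$,
\[
 \liminf_tt^{-1}\log\lambda_t\big((s_\alpha-\delta,s_\alpha+\delta)\big)\geq\alpha s_\alpha+e(\alpha).
\]
\end{lemma}

\begin{proof}
Let $\tilde\lambda_t$ be the probability measure proportional to $\ee^{-t\alpha y}\lambda_t(\dd y)$, and let $0<\delta'<\delta$. For small $h>0$, Markov's inequality gives
\[
 \limsup_tt^{-1}\log\tilde\lambda_t\{y:\pm(y-s_\alpha)\geq\delta'\}\leq e(\alpha\mp h)-e(\alpha)\mp hs_\alpha-h\delta'=-h\delta'+o(h).
\]
So the $\tilde\lambda_t$-measure of $(s_\alpha-\delta',s_\alpha+\delta')$ tends to~$1$. On this interval $\alpha y\geq\alpha s_\alpha-|\alpha|\delta'$. Undo the change of measure and let $\delta'\to0$.
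\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LDP}]
\emph{Step 1: the function $I$.} Jensen's inequality at each frequency gives $e(\alpha)\geq-\alpha\sigma^+$. Also $e\leq0$ on $[0,1]$, because the integrand in \eqref{eq:e} is convex in $\alpha$ and vanishes at $0$ and~$1$. Hence $e(\alpha)\to0$ as $\alpha\downarrow0$, so $I\geq0$ and $I(\sigma^+)=0$. Being convex, $I$ is monotone on each side of~$\sigma^+$.

The derivative of $-\alpha s-e(\alpha)$ with respect to $\alpha$ is $s_\alpha-s$. So $I(s_\alpha)=-\alpha s_\alpha-e(\alpha)$. For $s\geq s_+$ the supremum defining $I(s)$ is approached as $\alpha\downarrow-\beta$, and for $s\leq s_-$ it is approached as $\alpha\uparrow1+\beta$. This gives \eqref{eq:affine}.

\emph{Step 2: the upper bound.} Let $s>\sigma^+$. For $\alpha\geq0$ in $J$ we have $-\alpha s-e(\alpha)\leq0$. Thus either $I(s)=0$, or $I(s)$ is a supremum over negative~$\alpha$. In both cases, Markov's inequality and Theorem~\ref{thm:LL} give
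\[
 \limsup_tt^{-1}\log\Prob(\Sigma_t\geq ts)\leq-I(s).
\]
The same reasoning bounds $\Prob(\Sigma_t\leq ts)$ for $s<\sigma^+$. If $\sigma^+\in F$, then \eqref{eq:upper} is trivial. Otherwise $F$ is covered by at most two such half-lines with endpoints in~$F$, and \eqref{eq:upper} follows.

\emph{Step 3: reduction of the lower bound.} If $\beta=\infty$, the limit \eqref{eq:e} is finite and differentiable on all of~$\rr$. The full large deviation principle is then the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ98}.

Suppose that $\beta<\infty$ and fix $s\in O$. We must prove the lower bound $-I(s)$. If $s=s_\alpha$ for some $\alpha\in J$, it follows from Lemma~\ref{lem:tilt} applied to the laws of $\Sigma_t/t$. Otherwise, since the numbers $s_\alpha$ form an interval, $s$ is either larger than all of them or smaller than all of them. Fix $\alpha\in J$ and put $r:=s-s_\alpha\neq0$. Choose $0<\delta<|r|$ with $(s-2\delta,s+2\delta)\subseteq O$. We shall let one point supply the missing entropy~$tr$. Set
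\[
 V_t:=\big(t(r-\delta),t(r+\delta)\big),\qquad\varphi_t:=1_{V_t},\qquad m_t:=\nu(p\varphi_t).
\]

\emph{Step 4: the weight of $V_t$.} There is an infinite set $\mathcal N$ of times such that
\begin{equation}\label{eq:N}
 \liminf_{t\in\mathcal N}t^{-1}\log\nu(V_t)\geq-\beta|r|.
\end{equation}
Indeed, otherwise the symmetry of $\nu$ would give $\nu([t|r|,(t+1)|r|])\leq\ee^{-bt|r|}$ for some $b>\beta$ and all large~$t$. Then $\nu$ would have an exponential moment of order larger than~$\beta$, contrary to the definition of~$\beta$. Under (Tail), we may take for $\mathcal N$ the set of all large integers.

Let $\gamma:=\beta$ if $r>0$ and $\gamma:=1+\beta$ if $r<0$. Since $p(x)\geq\frac12\min(1,\ee^x)$, \eqref{eq:N} implies
\begin{equation}\label{eq:mt}
 \liminf_{t\in\mathcal N}t^{-1}\log m_t\geq-\gamma|r|-\delta .
\end{equation}

\emph{Step 5: the remaining points.} For large $t\in\mathcal N$ we have $m_t>0$, and we define a measure on $\rr$ by
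\[
 \lambda_t(E):=\frac1{m_t}\,\E\sum_i\varphi_t(x_i)\,1_E\Big(\frac{\Sigma_t-x_i}t\Big).
\]
For every $\alpha'\in J$,
\[
 \int\ee^{-t\alpha'y}\lambda_t(\dd y)=\frac{H_t(w_{\alpha'},\varphi_t)}{m_t}.
\]
For large $t$ the interval $V_t$ misses the support of~$\nu_{\mathrm S}$, so $\mu_t(p\varphi_t)=tm_t$. By Lemma~\ref{lem:insert}, the last quotient lies between $cK_t(w_{\alpha'})^{-1}G_t(w_{\alpha'})$ and $64tK_t(w_{\alpha'})G_t(w_{\alpha'})$. By Proposition~\ref{prop:limit}, both bounds are $\exp(te(\alpha')+o(t))$. Thus Lemma~\ref{lem:tilt} applies to~$\lambda_t$.

If $x_i\in V_t$ and $|t^{-1}(\Sigma_t-x_i)-s_\alpha|<\delta$, then $\Sigma_t/t\in O$. As there are at most $2N_t$ points,
\[
 2N_t\,\Prob(\Sigma_t/t\in O)\geq m_t\,\lambda_t\big((s_\alpha-\delta,s_\alpha+\delta)\big).
\]
Combining this with Lemma~\ref{lem:tilt}, \eqref{eq:mt} and $N_t=O(t)$, we find
\begin{align*}
 \liminf_{t\in\mathcal N}t^{-1}\log\Prob(\Sigma_t/t\in O)
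 &\geq\alpha s_\alpha+e(\alpha)-\gamma|r|-\delta\\
 &\geq-I(s)-(\alpha r+\gamma|r|)-\delta .
\end{align*}
The right-hand side is therefore a lower bound for the $\limsup$ over all times, and under (Tail) for the $\liminf$ over all times.

Let $\delta\to0$. If $r>0$, then $\alpha r+\gamma|r|=(\alpha+\beta)r$, and we let $\alpha\downarrow-\beta$. If $r<0$, then $\alpha r+\gamma|r|=(1+\beta-\alpha)|r|$, and we let $\alpha\uparrow1+\beta$. In both limits $|r|=|s-s_\alpha|$ does not increase, because $s_\alpha$ is a nonincreasing function of~$\alpha$. The error term thus tends to~$0$, which gives the lower bound $-I(s)$.
\end{proof}

\end{document}
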